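\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{conj}[tm]{Conjecture}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\ql}{\overline{\mathbb Q}_\ell}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ov}{\overline}

\title[Frobenius semisimplicity for all morphisms]{Frobenius semisimplicity for all morphisms from twisted product varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

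\begin{document}

\begin{abstract}
De Cataldo, Haines and Li conjectured that the direct image of the intersection complex under a proper morphism over a finite field is semisimple and Frobenius semisimple. They proved this for a class of convolution morphisms between twisted products of Schubert varieties of split groups. We prove it for every morphism from a twisted product to any variety, and for every connected reductive group over any non-archimedean local field. The geometric reason is that, for any morphism from a Demazure variety, each connected component of a fiber is paved by affine spaces, and so is its complement. We also show that, if a twisted product is allowed to branch once, the statement becomes equivalent to the whole conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and terminology}

\subsection{Introduction}

Fix a finite field $k$, an algebraic closure $\ov k$, and a prime $\ell$ invertible in $k$. If $f:X\to Y$ is a proper morphism of $k$-varieties, then the derived direct image $f_*\IC_X$ of the intersection complex becomes a direct sum of shifted simple perverse sheaves over $\ov k$ \cite{BBD}. Over $k$, Jordan blocks of Frobenius could obstruct such a splitting. De Cataldo, Haines and Li predict that there are none.

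\begin{conj}[{\cite[Conj.~5.4.1]{dHL}}]\label{conj}
For every proper $f$, the complex $f_*\IC_X$ is semisimple and Frobenius semisimple.
\end{conj}

For $X$ smooth and projective and $Y$ a point, this is the semisimplicity conjecture of Grothendieck and Serre, which is open. Conjecture \ref{conj} is known for toric maps \cite{dC}. Following earlier results in \cite{BGS,BY,AR}, the main theorem of \cite{dHL} (Theorem 2.2.2 there) proves it for a twisted product $X=X_\PP(w_\bullet)$ of affine Schubert varieties, under three restrictions:
\begin{itemize}
\item the group is split, over the field $k(\!(t)\!)$;
\item $f$ is a generalized convolution morphism, which forgets some coordinates and projects the others along $\G/\PP\to\G/\Q$;
\item each $w_i$ is of $\Q$-type, meaning that $X_\PP(w_i)$ is stable under $\Q$.
\end{itemize}
The last condition makes $f$ locally a product of maps to single flag varieties, where one has finitely many orbits and contracting $\Gm$-actions.

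We remove all three restrictions. Our results are the following.

\smallskip
Theorem \ref{main}: Conjecture \ref{conj} holds for every morphism whose source is a twisted product, or any surjective image of one.

Theorem \ref{surj} and Corollary \ref{conv}: the finer conclusions of \cite{dHL}, namely Tateness and surjectivity of restriction to fibers, extend as well.

Theorem \ref{explicit}: an explicit decomposition theorem for all generalized convolution morphisms, in terms of a stratification of products of flag varieties by affine spaces.

Theorems \ref{class} and \ref{paving}: a classification of the morphisms from a Demazure variety, and pavings of their fibers.

Theorem \ref{tripod}: for twisted products with a single branching, Conjecture \ref{conj} is equivalent to the general case, which we do not prove.
\smallskip

The closest work after \cite{dHL} concerns the ordinary convolution morphism, which retains only the last coordinate. Haines \cite{Ha} paves its fibers by products of copies of $\A^1$ and $\Gm$ when the group is split. Van den Hove \cite{vdH} proves that convolution preserves Artin--Tate motives for ramified groups, also in mixed characteristic. Thus the main novelty here is the class of morphisms rather than the class of groups.

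Several ingredients have precedents. For the usual Demazure map, affine pavings of the fibers are in \cite{Ga,Har,dHL,Ha}, and our induction extends the one in \cite{Ha}. For complex Bott--Samelson varieties, Shchigolev proves surjectivity of restriction to the fibers of that map \cite{Sh1}, and paves certain subspaces defined by nested conditions \cite{Sh2}. Images of Bott--Samelson varieties in products of flag varieties were studied by Magyar \cite{Ma}. In finite type and for projective targets, the list of contractions in Theorem \ref{class} reflects the known nef and Mori cones \cite{LT,Pe}. To treat all groups and all targets, we use instead the degeneration of cycles under a solvable group from \cite{Hi,FMSS}. Theorem \ref{tripod} adapts the universality of quiver Grassmannians \cite{Re,Ri}.

The statements are in \S\ref{results} and the background is in \S\ref{loop}. We pave the fibers of projections in \S\ref{gate}, and reduce arbitrary morphisms to projections in \S\ref{pfgeo}. The results on sheaves are proved in \S\ref{pfsheaf}, and Theorem \ref{tripod} in \S\ref{pftripod}. Other ground fields are discussed in \S\ref{other}.

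\subsection{Good and almost good complexes}

Varieties are separated schemes of finite type, and a bar denotes base change to $\ov k$. We normalize $\IC_X$ to be $\ql$ on the smooth locus, and write $I\!H^*(\ov X)$ for its cohomology. A mixed complex is \emph{semisimple} if it is a direct sum of shifted simple perverse sheaves over $k$. It is \emph{Frobenius semisimple} if Frobenius acts semisimply on the stalks of its cohomology sheaves at all closed points.

\begin{defi}
Let $\mathcal F$ be semisimple and pure of weight zero, with no cohomology sheaves in odd degrees. It is \emph{good} if, for all $j$ and all closed points $y$, the geometric Frobenius of $k(y)$ acts on $\mathcal H^{2j}(\mathcal F)_{\ov y}$ as the scalar $|k(y)|^j$. It is \emph{almost good} if Frobenius acts as this scalar times an automorphism of finite order.
\end{defi}

The first notion is that of \cite[Def.~1.2.1]{dHL}. An almost good complex is Frobenius semisimple and pointwise pure. We use two general results from \cite{dHL}.

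\begin{fact}[{\cite[Thms.~2.1.1 and 2.1.2]{dHL}}]\label{facts}
Let $f:X\to Y$ be a proper morphism of $k$-varieties.
\begin{enumerate}
\item If $f_*\IC_X$ is Frobenius semisimple, then it is semisimple.
\item If $f$ is surjective, then $\IC_Y$ is a direct summand of $f_*\IC_X$ over $k$.
\end{enumerate}
\end{fact}

\subsection{Twisted products and projected Demazure varieties}

Let $K$ be a non-archimedean local field with residue field $k$, of either characteristic, and let $G$ be a connected reductive $K$-group. Let $\G$ be its loop group, regarded as a functor on perfect $k$-algebras. Let $\B$ be an Iwahori subgroup defined over $k$, let $\widetilde W$ be the Iwahori--Weyl group over $\ov k$, and let $(W,S)$ be the affine Weyl group. The group $G$ is \emph{residually split} if Frobenius acts trivially on $\widetilde W$. Split groups are residually split.

For parahoric subgroups $\PP_0,\dots,\PP_m$ containing $\B$ and $w_1,\dots,w_m\in\widetilde W$, set
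\[
X(w_\bullet)=\{(g_1\PP_1,\dots,g_m\PP_m)\mid g_{j-1}^{-1}g_j\in\ov{\PP_{j-1}w_j\PP_j}\ \text{ for all }j\},\qquad g_0=1.
\]
If the parahorics and the double cosets are Frobenius stable, this is the perfection of a projective $k$-variety. Any $k$-variety with this perfection is a \emph{twisted product variety}. Perfection does not change the \'etale site, and every morphism between perfections of varieties comes from a morphism between suitable varieties. We therefore pass freely between the two settings.

A \emph{generalized convolution morphism} on $X(w_\bullet)$ is given by choosing, for each $j$, either to forget the $j$-th coordinate or to project it to $\G/\Q_j$, where $\Q_j\supseteq\PP_j$ is a parahoric. The morphisms of \cite{dHL} are those with all $\PP_j$ equal and all $\Q_j$ equal.

Now work over $\ov k$. To each $J\subseteq S$ corresponds a partial flag variety $\Fl_J$, with a map $\pi_J:\Fl=\Fl_\emptyset\to\Fl_J$; see \S\ref{flags}. Here $\Fl$ is the neutral component of $\G/\B$, with base point $o$, and $\Fl_S$ is a point. The \emph{Demazure variety} of a word $s_1,\dots,s_r$ in $S$, reduced or not, is
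\[
D=D(s_1,\dots,s_r)=\{(b_0,\dots,b_r)\in\Fl^{r+1}\mid b_0=o,\ \pi_{s_i}(b_{i-1})=\pi_{s_i}(b_i)\}.
\]
A \emph{projection} is a morphism of the form
\begin{equation}\label{proj}
p:D\to\Fl_{J_\bullet}:=\Fl_{J_1}\times\dots\times\Fl_{J_m},\qquad
b\mapsto\bigl(\pi_{J_1}(b_{i_1}),\dots,\pi_{J_m}(b_{i_m})\bigr),
\end{equation}
with $0\le i_1\le\dots\le i_m\le r$. Its image is a \emph{projected Demazure variety}. Every twisted product is one (Lemma \ref{reduce}).

\section{The main results}\label{results}

\subsection{Arbitrary morphisms over finite fields}

\begin{tm}[\textbf{Semisimplicity for all morphisms}]\label{main}
Let $X$ be a twisted product variety or, more generally, a $k$-variety such that $\ov X$ is the surjective image of a Demazure variety. For every morphism of $k$-varieties $f:X\to Y$, the complex $f_*\IC_X$ is almost good. In particular, it is semisimple and Frobenius semisimple.
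\end{tm}

No equivariance is assumed, and $Y$ need not be quasi-projective. A separable double cover $\mathbb P^1\to\mathbb P^1$ shows that the word ``almost'' cannot be dropped.

\begin{tm}[\textbf{Surjectivity and goodness}]\label{surj}
Let $X$ be a twisted product variety and let $f:X\to Y$ be any morphism of $k$-varieties.
\begin{enumerate}
\item For every connected component $F$ of a fiber of $\ov f$, the restriction map $I\!H^*(\ov X)\to H^*(F,\IC_{\ov X})$ is surjective.
\item If $G$ is residually split and the non-empty fibers of $\ov f$ are connected, then $f_*\IC_X$ is good.
\end{enumerate}
\end{tm}

\subsection{Generalized convolution morphisms}

\begin{cor}[\textbf{No $\Q$-type hypothesis is needed}]\label{conv}
Let $p$ be any generalized convolution morphism on a twisted product variety $X$. The non-empty fibers $F$ of $\ov p$ are connected, and $I\!H^*(U)\to H^*(F,\IC_{\ov X})$ is surjective for every open $U\supseteq F$. If $G$ is residually split, then $p_*\IC_X$ is good.
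\end{cor}

\begin{ex}
For $G=\mathrm{GL}_4$, let $\PP$ correspond to point--line flags in $\mathbb P^3$ and $\Q$ to lines. The variety of tuples $(x,l_1,\dots,l_m)$ with $x\in l_1\cap\dots\cap l_m$ is a twisted product, and forgetting $x$ is a generalized convolution morphism. Its fiber is $l_1\cap\dots\cap l_m$. For $m\ge3$ this is not determined by the relative positions of consecutive lines, since three coplanar lines may or may not be concurrent. So the product decomposition of \cite[\S4.5]{dHL} is not available.
\end{ex}

In \S\ref{gate} we stratify $\Fl_{J_\bullet}$ by affine spaces $C(v_\bullet)$, indexed by $v_\bullet\in\prod_jW/W_{J_j}$. We denote their closures by $Z(v_\bullet)$. These strata take over the role of orbits.

\begin{tm}[\textbf{Explicit decomposition theorem}]\label{explicit}
Let $G$ be residually split and let $p$ be a generalized convolution morphism on a twisted product variety $X$. Then, over $k$,
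\[
p_*\IC_X\cong\bigoplus_{u_\bullet,\,j}\IC_{Z(u_\bullet)}(-j)[-2j]^{\oplus n(u_\bullet,j)} .
\]
The multiplicities are computed by a recursion in the Hecke algebra of $(W,S)$. In particular, they depend only on the Weyl group data defining $X$ and $p$. For arbitrary $G$, the same holds over $\ov k$.
\end{tm}

\subsection{Morphisms from Demazure varieties}

In this subsection and the next, varieties are over $\ov k$ and are replaced by their perfections. For $D=D(s_1,\dots,s_r)$ and $I\subseteq\{1,\dots,r\}$, consider the projection
\[
p_I:D\to\prod_{i\in I}\Fl_{S-\{s_i\}},\qquad b\mapsto\bigl(\pi_{S-\{s_i\}}(b_i)\bigr)_{i\in I}.
\]

\begin{tm}[\textbf{Classification}]\label{class}
For every morphism $f:D\to Y$ there is a unique $I$ such that the connected components of the fibers of $f$ are the non-empty fibers of $p_I$. Moreover, $f$ is the composition of $D\to p_I(D)$ with a finite morphism.
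\end{tm}

\subsection{Pavings of fibers}

A variety is \emph{paved} by a class of varieties if it has a finite filtration by closed subsets whose successive differences belong to that class.

\begin{tm}[\textbf{Paving}]\label{paving}
\leavevmode
\begin{enumerate}
\item Let $F$ be a connected component of a fiber of any morphism from a Demazure variety $D$. Then $F$ and $D-F$ are both paved by affine spaces. Hence $H^*(D,\Lambda)\to H^*(F,\Lambda)$ is surjective for $\Lambda=\mathbb Z/\ell^n$, $\mathbb Z_\ell$ and $\ql$.
\item Every fiber of every morphism from a projected Demazure variety is paved by varieties $\A^a\times\Gm^c$.
\end{enumerate}
\end{tm}

For ordinary convolution morphisms of split groups, (2) is \cite[Cor.~1.2]{Ha}.

\subsection{Branched twisted products}

A twisted product imposes relative position conditions along a path. The simplest variant that is not a path is a \emph{tripod}
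\[
X=X(w_1,w_2)\times_{X(w_1)}X(w_1,w_3)\subseteq\G/\PP_1\times\G/\PP_2\times\G/\PP_3 .
\]
It comes with the morphism $p$ that forgets the first coordinate.

\begin{tm}[\textbf{Tripods are universal}]\label{tripod}
Every non-empty reduced projective $k$-variety is the reduced fiber of $p$ over a rational point, for some tripod $X$ built from finite flag varieties of some $\mathrm{GL}_N$. This fiber can be taken inside the smooth locus of $X$. Consequently, Conjecture \ref{conj} for these morphisms $p$ is equivalent to Conjecture \ref{conj} for all proper morphisms over $k$.
\end{tm}

\section{Loop groups and partial affine flag varieties}\label{loop}

\subsection{Perfect varieties}

In \S\S\ref{loop}--\ref{pfgeo}, a variety is the perfection of a $\ov k$-variety, and a point is a $\ov k$-point. The symbols $\A^n$, $\Gm$, $\mathbb P^1$ and the words projective and finite are understood accordingly. A proper morphism that is bijective on points is a universal homeomorphism, and hence an isomorphism \cite[Lemma 3.8]{BS}.

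\begin{lm}\label{cells}
Let $V$ be paved by affine spaces. Then $H^i_c(V,\Lambda)=0$ for odd $i$, and $H_c^{2j}(V,\Lambda)$ is free of rank the number of $j$-dimensional cells. Suppose that $V$ is projective, and that $V$ and the closures of its cells are defined over a finite field. Then $H^{2j}(V,\ql)$ is a direct sum of copies of $\ql(-j)$ over that field.
\end{lm}

\begin{proof}
This is standard. By parity, the long exact sequences of the filtration break into short exact ones, which gives the first claim. For a cell $C$ of dimension $j$ we have $H^{2j}_c(C)=H^{2j}(\ov C)=\ql(-j)$, where $\ov C$ is the closure. By induction on the filtration, $H^{2j}(V)\to\bigoplus_{\dim C=j}H^{2j}(\ov C)$ is injective, which gives the second claim.
\end{proof}

\subsection{Flag varieties and Schubert cells}\label{flags}

Let $\breve K$ be the completed maximal unramified extension of $K$. In this subsection, $\G$ and $\B$ refer to the simply connected cover $G_{\rm sc}$ of the derived group of $G_{\breve K}$. Then $\G(\ov k)$ has a Tits system with Borel subgroup $\B(\ov k)$ and Weyl group $(W,S)$ \cite{BT}. We write $|w|$ for the length of $w$, and $W^J$ for the set of minimal representatives of $W/W_J$.

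Write $G_{\rm sc}=\prod G_a$ as a product of almost simple groups, and $S=\coprod S_a$ accordingly. For $J\subseteq S$, let $\PP_J\subseteq\G$ be the product over $a$ of the following groups: the whole loop group of $G_a$ if $S_a\subseteq J$, and its standard parahoric of type $J\cap S_a$ otherwise. The $\PP_J(\ov k)$ are the standard parabolic subgroups of the Tits system, so $\PP_J\cap\PP_{J'}=\PP_{J\cap J'}$. Put $\Fl_J=\G/\PP_J$. This is a product of partial affine flag varieties of some of the $G_a$, so it is ind-projective by \cite{PR} and \cite[Cor.~9.6]{BS}.

We use the following standard properties; see \cite[\S8]{PR}, \cite[\S1.4]{Zh} and \cite[\S3]{vdH}.

\begin{itemize}
\item[(F1)] $\Fl_J$ is the disjoint union of the $\B$-orbits $O_J(v)=\B v\PP_J/\PP_J$ for $v\in W^J$. The closure of $O_J(v)$ is projective, and its boundary is a union of orbits $O_J(u)$ with $|u|<|v|$. The group $\B$ acts on this closure through the perfection of a connected solvable linear algebraic group. We write $O(w)=O_\emptyset(w)$.
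\item[(F2)] For $s\in S$, the variety $\mathbb P^1_s:=\PP_s/\B=\{o\}\sqcup O(s)$ is a projective line. There is a morphism $n_s:\A^1\to\PP_s$ such that $a\mapsto n_s(a)o$ is an isomorphism onto $O(s)$.
\item[(F3)] Fix a reduced word $s_1\cdots s_l$ for each $w\in W$, and define $n_w:\A^{|w|}\to\G$ by $n_w(a)=n_{s_1}(a_1)\cdots n_{s_l}(a_l)$. For $v\in W^J$, the map $a\mapsto n_v(a)\PP_J$ is an isomorphism $\A^{|v|}\to O_J(v)$.
\end{itemize}

In (F2), $n_s$ exists because $\B$-torsors on $\A^1$ are trivial. Property (F3) says that a Demazure resolution is an isomorphism over the open cell. By (F3) and the axioms of a Tits system, for $v\in W^J$ the map $(a,b)\mapsto n_v(a)b$ gives isomorphisms
\begin{equation}\label{triv}
\A^{|v|}\times\PP_J/\B\xrightarrow{\sim}\pi_J^{-1}(O_J(v)),\qquad
\A^{|v|}\times O(x)\xrightarrow{\sim}O(vx)\quad(x\in W_J).
\end{equation}

A Demazure variety $D$ is projective and irreducible. Using the $n_s$ and their translates by points of $\PP_s$, one covers it by open subsets isomorphic to $\A^r$. Thus $\IC_D=\ql$. One of these open subsets is
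\[
D^\circ=\{b\in D\mid b_i\ne b_{i-1}\text{ for all }i\},\qquad\text{with }\ b_i=n_{s_1}(a_1)\cdots n_{s_i}(a_i)o .
\]
The loci on which $\{i\mid b_i\ne b_{i-1}\}$ is constant pave $D$ by affine spaces. Their closures are the Demazure varieties of the subwords.

If $G$ is residually split, then every $\PP_J$ is defined over $k$. Hence so are $D$, these closures, and all projections.

\subsection{Twisted products}

\begin{lm}\label{reduce}
Every twisted product $X(w_\bullet)$ is isomorphic to the image of a projection $\sigma:D\to\Fl_{J_\bullet}$. Under this isomorphism, generalized convolution morphisms become restrictions of the natural maps $\Fl_{J_\bullet}\to\Fl_{J'_\bullet}$, where $J_j\subseteq J'_j$. If $G$ is residually split, all of this is defined over $k$.
\end{lm}

\begin{proof}
Write $\widetilde W=W\rtimes\Omega$, where $\Omega$ normalizes $\B$. Let $\tau_j\in\Omega$ be the image of $w_1\cdots w_j$, with $\tau_0=1$. Multiply the $j$-th coordinate on the right by $\tau_j^{-1}$. This conjugates $\PP_j$ and $\Q_j$ by $\tau_j$, and replaces $w_j$ by $\tau_{j-1}w_j\tau_j^{-1}\in W$. It commutes with Frobenius if $G$ is residually split.

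The twisted product now lies in a product of neutral components. The flag variety of $G_{\rm sc}$ maps bijectively onto the neutral component, since the points of both are the facets of a given type in the building. So this map induces isomorphisms of Schubert varieties, and we may assume that $G=G_{\rm sc}$ and $\PP_j=\PP_{J_j}$.

As in \cite[\S6.2]{dHL}, choose a reduced word for the longest element of $W_{J_{j-1}}w_jW_{J_j}$. Then $\ov{\PP_{j-1}w_j\PP_j}$ is the product of the groups $\PP_s$ along this word. Concatenate these words, and let $i_j$ be the position at which the $j$-th one ends. The projection \eqref{proj} then has image $X(w_\bullet)$. Forgetting the $j$-th coordinate corresponds to $J'_j=S$.
\end{proof}

From now on, $\G$ and $\B$ are as in \S\ref{flags}.

\section{Gate cells and fibers of projections}\label{gate}

\subsection{Gate cells}

Let $v_\bullet\in\prod_jW^{J_j}$. For $a=(a_j)\in\prod_j\A^{|v_j|}$, put $g_j(a)=n_{v_1}(a_1)\cdots n_{v_j}(a_j)$.

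\begin{defi}
The \emph{gate cell} $C(v_\bullet)\subseteq\Fl_{J_\bullet}$ is the image of the map
\begin{equation}\label{param}
a\longmapsto\bigl(g_1(a)\PP_{J_1},\dots,g_m(a)\PP_{J_m}\bigr).
\end{equation}
Its closure is $Z(v_\bullet)$.
\end{defi}

The name comes from Tits's theory of buildings. The chamber $g_jo$ is the gate through which the $j$-th residue is entered from $g_{j-1}o$, and $v_j$ is the relative position of these two chambers.

\begin{lm}
The maps \eqref{param} are locally closed immersions, and their images partition $\Fl_{J_\bullet}$.
\end{lm}

\begin{proof}
Use induction on $m$. Let $A=C(v_1,\dots,v_{m-1})$, and regard $g_{m-1}$ as a morphism $A\to\G$. The automorphism $(a,z)\mapsto(a,g_{m-1}(a)z)$ of $A\times\Fl_{J_m}$ carries $A\times O_{J_m}(v_m)$ onto $C(v_\bullet)$. Now apply (F1) and (F3).
\end{proof}

\subsection{Paving over a gate cell}

We shall need to read galleries backwards, so we let the starting point vary. For $w\in W$, define $D_w=D_w(s_1,\dots,s_r)$ like $D$, with the condition $b_0=o$ replaced by $b_0\in O(w)$. Projections and the open subset $D_w^\circ$ are defined as before.

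Let $\mathcal H$ be the Hecke algebra of $(W,S)$ over $\mathbb Z[q]$, with standard basis $T_x$ and $T_s^2=(q-1)T_s+q$. For $v\in W^J$, define $\mathbb Z[q]$-linear maps $\rho_{J,v}:\mathcal H\to\mathcal H$ and $\epsilon:\mathcal H\to\mathbb Z[q]$ by
\[
\rho_{J,v}(T_x)=\begin{cases}T_{v^{-1}x}&\text{if }x\in vW_J,\\0&\text{otherwise,}\end{cases}\qquad\quad\epsilon(T_x)=q^{|x|}.
\]
Given a projection $p:D_w\to\Fl_{J_\bullet}$ and $v_\bullet$, put $i_0=0$, $i_{m+1}=r$, and
\begin{gather*}
\theta_j=\prod_{i_{j-1}<i\le i_j}(T_{s_i}+1),\qquad h_0=T_w,\qquad h_j=\rho_{J_j,v_j}(h_{j-1}\theta_j),\\
\Phi_{p;v_\bullet}=\epsilon(h_m\theta_{m+1}).
\end{gather*}
The product defining $\theta_j$ is taken in increasing order of $i$.

\begin{pr}\label{relative}
Let $p:D_w\to\Fl_{J_\bullet}$ be a projection and let $C=C(v_\bullet)$.
\begin{enumerate}
\item $p^{-1}(C)$ is paved by varieties isomorphic over $C$ to $C\times\A^d$. The sum of $q^d$ over the pieces is $\Phi_{p;v_\bullet}$.
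\item $p^{-1}(C)\cap D_w^\circ$ is paved by varieties isomorphic over $C$ to $C\times\A^a\times\Gm^c$.
\end{enumerate}
In particular, every fiber of $p$ is paved by affine spaces.
\end{pr}

\begin{proof}
Let $A$ be a variety with a morphism $g:A\to\G$. Consider a variety $E$ with a morphism $(\alpha,\beta):E\to A\times\Fl$. Call $E$ \emph{adapted to} $(A,g)$ if it is paved by pieces $A\times O(x)\times\A^d$ on which this morphism is $(a,b,z)\mapsto(a,g(a)b)$. Let $[E]\in\mathcal H$ be the sum of $q^dT_x$ over the pieces. Two operations preserve adaptedness.

\smallskip
\emph{Taking a step.} For $s\in S$, let
\[
E'=\{(e,b'')\in E\times\Fl\mid\pi_s(\beta(e))=\pi_s(b'')\},
\]
with the morphism $(\alpha(e),b'')$. We claim that $E'$ is adapted to $(A,g)$, with $[E']=[E](T_s+1)$.

Substitute $b''=g(a)b'$. The part of $E'$ over a piece $A\times O(x)\times\A^d$ becomes $A\times R\times\A^d$, where
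\[
R=\{(b,b')\in O(x)\times\Fl\mid\pi_s(b)=\pi_s(b')\}.
\]
Let $u$ be the shorter of $x$ and $xs$, and put $\delta=|x|-|u|\in\{0,1\}$. By \eqref{triv} with $J=\{s\}$, we have $R\cong\A^{|u|}\times\A^\delta\times\mathbb P^1_s$. Here the last two factors record $b$ and $b'$ inside their common fiber of $\pi_s$. Thus $R$ is the union of a closed piece $O(u)\times\A^\delta$ and an open piece $O(us)\times\A^\delta$, and on each of them $b'$ is the first projection. The claim follows, because $T_x(T_s+1)=q^\delta(T_u+T_{us})$.

\smallskip
\emph{Recording a coordinate.} For $v\in W^J$, put $A'=A\times\A^{|v|}$ and $g'(a,a')=g(a)n_v(a')$. Embed $A'$ in $A\times\Fl_J$ by $(a,a')\mapsto(a,g'(a,a')\PP_J)$. Let $E'\subseteq E$ be the inverse image of $A'$ under $\alpha'=(\alpha,\pi_J\beta)$, with the morphism $(\alpha',\beta)$. We claim that $E'$ is adapted to $(A',g')$, with $[E']=\rho_{J,v}[E]$.

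A piece $A\times O(x)\times\A^d$ is disjoint from $E'$ if $x\notin vW_J$, and is contained in $E'$ otherwise. In the second case, \eqref{triv} writes $b=n_v(a')b'$ with $b'\in O(v^{-1}x)$. The piece becomes $A'\times O(v^{-1}x)\times\A^d$, with $\alpha'=(a,a')$ and $\beta=g'(a,a')b'$. This proves the claim.

\smallskip
Start with $A$ a point, $g=1$ and $E=O(w)$. Take the steps $s_1,\dots,s_r$ in order, and record the coordinate $(J_j,v_j)$ after $i_j$ steps. At the end, $A=C$, $E=p^{-1}(C)$ and $\alpha=p$. Since $O(x)\cong\A^{|x|}$, this proves (1).

For (2), allow factors $\Gm^c$ in the pieces, and impose $b'\ne b$ at each step. If $x=u$, what remains of $R$ is $O(us)$. If $x=us$, what remains is the union of $O(u)\times\A^1$ and
\[
\A^{|u|}\times(\A^2-\text{diagonal})\cong O(us)\times\Gm .
\]
The rest of the argument is unchanged.
\end{proof}

Given $v_\bullet$, let $\widetilde Z(v_\bullet)$ be the Demazure variety of the concatenation of the chosen reduced words of $v_1,\dots,v_m$. Let $\sigma_{v_\bullet}:\widetilde Z(v_\bullet)\to\Fl_{J_\bullet}$ be the projection with $i_j=|v_1|+\dots+|v_j|$.

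\begin{cor}\label{strat}
The map $\sigma_{v_\bullet}$ has image $Z(v_\bullet)$, and it maps $\widetilde Z(v_\bullet)^\circ$ isomorphically onto $C(v_\bullet)$. The projected Demazure varieties are exactly the $Z(v_\bullet)$, and each is a finite union of gate cells.
\end{cor}

\begin{proof}
On $\widetilde Z(v_\bullet)^\circ$, the map $\sigma_{v_\bullet}$ is \eqref{param}. This gives the first assertion. By Proposition \ref{relative}, the image of a projection $p$ of a Demazure variety is the union of the finitely many cells with $\Phi_{p;v_\bullet}\ne0$. Being closed and irreducible, it is the closure of one of them.
\end{proof}

\subsection{The complement of a fiber}

\begin{pr}\label{complement}
Let $F$ be a non-empty fiber of a projection $p:D\to\Fl_{J_\bullet}$. Then $D-F$ is paved by affine spaces. Hence $H^*(D,\Lambda)\to H^*(F,\Lambda)$ is surjective, and $F$ is connected.
\end{pr}

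\begin{proof}
Choose a point $(c_0,\dots,c_r)$ of $F$. For $i\ge1$, let $J(i)$ be the intersection of the $J_j$ with $i_j=i$, or $S$ if there are none. Let $R_i$ be the fiber of $\pi_{J(i)}$ through $c_i$, and put $R_0=\{o\}$. The closed subsets
\[
F_i=\{b\in D\mid b_j\in R_j\text{ for }0\le j\le i\}
\]
satisfy $D=F_0\supseteq\dots\supseteq F_r=F$. It suffices to pave each $F_{i-1}-F_i$.

Write $c_i=go$ with $g\in\G(\ov k)$. Then $R_i$ is the union of the $gO(w)$ with $w\in W_{J(i)}$. So $F_{i-1}-F_i$ is paved by the non-empty sets among
\[
F_{i-1,w}=\{b\in F_{i-1}\mid b_i\in gO(w)\},\qquad w\notin W_{J(i)},
\]
taken in order of increasing length of $w$. There are finitely many of these.

On $F_{i-1,w}$, write $b_i=gn_w(a)o$. Translate the tail $(b_i,\dots,b_r)$ by $(gn_w(a))^{-1}$. Translate the head $(b_0,\dots,b_i)$ by $g^{-1}$ and read it backwards. This gives an isomorphism $F_{i-1,w}\cong F'\times D(s_{i+1},\dots,s_r)$, where
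\[
F'=\{(b_i,\dots,b_0)\in D_w(s_i,\dots,s_1)\mid b_j\in g^{-1}R_j\text{ for }0\le j<i\}.
\]
Now $F'$ is a fiber of a projection of $D_w(s_i,\dots,s_1)$, so it is paved by affine spaces by Proposition \ref{relative}. The second factor is also paved by affine spaces, and hence so is the product.

By Lemma \ref{cells}, $H^*(F)$ and $H^*_c(D-F)$ vanish in odd degrees. So the connecting maps between them vanish, which gives surjectivity. Connectedness is the case of degree zero.
\end{proof}

\section{Proofs of Theorems \ref{class} and \ref{paving}}\label{pfgeo}

\subsection{Contracted curves}

By a curve we mean an irreducible closed subset of dimension one. A morphism \emph{contracts} a curve if it maps it to a point. In the next lemma, the morphisms need not be equivariant.

\begin{lm}\label{solv}
Let $H$ be the perfection of a connected solvable linear algebraic group, acting on a projective variety $V$. Let $f$ and $f'$ be morphisms from $V$ to varieties. If some curve is contracted by $f$ and not by $f'$, then some $H$-stable curve has the same property.
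\end{lm}

\begin{proof}
Use induction on $\dim H$, the case $\dim H=0$ being trivial. Choose a connected closed normal subgroup $H'$ with $H/H'$ isomorphic to $\mathbb G_a$ or $\Gm$. By induction there is an $H'$-stable curve $\Gamma$ with the stated property. The action of $H$ on $H/H'$ extends to the compactification $\mathbb P^1$, and it fixes $\infty$.

The irreducible set $\{(hH',x)\mid x\in h\Gamma\}$ is closed in $H/H'\times V$, because its inverse image in $H\times V$ is closed. Its closure $\Sigma\subseteq\mathbb P^1\times V$ is an irreducible $H$-stable surface, whose fiber over the coset $H'$ is $\Gamma$. The fiber $\Sigma_\infty$ is $H$-stable and of pure dimension one. Since $H$ is connected, the irreducible components of $\Sigma_\infty$ are $H$-stable curves.

Let $\phi:V\to Y$ be any morphism. The image of $\Sigma$ in $\mathbb P^1\times Y$ is closed and irreducible, and it surjects onto $\mathbb P^1$. So all its fibers over $\mathbb P^1$ have the same dimension. Hence
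\[
\dim\phi(\Sigma_\infty)=\dim\phi(\Gamma).
\]
Taking $\phi=f$, we see that $f$ contracts every component of $\Sigma_\infty$. Taking $\phi=f'$, we see that $f'$ does not contract all of them.
\end{proof}

Let $D=D(s_1,\dots,s_r)$. For $t\in S$, let $D^t\subseteq D$ be the locus where every $b_j$ lies in $\mathbb P^1_t$. On $D^t$ we have $b_j=b_{j-1}$ whenever $s_j\ne t$, because $\PP_t\cap\PP_{s_j}=\B$. So the coordinates $b_i$ with $s_i=t$ identify $D^t$ with a power of $\mathbb P^1_t$.

For $s_i=t$, let $L_i\subseteq D^t$ be the coordinate axis through $(o,\dots,o)$ along which $b_i$ varies. Explicitly, let $i^+$ be the next index after $i$ with letter $t$, or $r+1$ if there is none. Then
\begin{equation}\label{axis}
L_i=\{b\mid b_j=b_i\in\mathbb P^1_t\ \text{ for }i\le j<i^+,\quad b_j=o\ \text{ otherwise}\}.
\end{equation}

\begin{lm}\label{axes}
Let $f$ and $f'$ be morphisms from $D$ to varieties. If some curve is contracted by $f$ and not by $f'$, then some $L_i$ has the same property.
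\end{lm}

\begin{proof}
By (F1) and Lemma \ref{solv}, there is a $\B$-stable curve $\Gamma$ with this property. Its image under each coordinate $b_j$ is closed, irreducible, $\B$-stable and of dimension at most one. So this image is $\{o\}$ or some $\mathbb P^1_t$.

We claim that only one $t$ occurs. Let $t\ne t'$, and let $(x,x')$ and $(y,y')$ be points of $O(t)\times O(t')$. Then $(x,o,x')$ and $(y,o,y')$ are galleries of the reduced type $(t,t')$. So both pairs are in relative position $tt'$, and some $g\in\G(\ov k)$ takes $(x,x')$ to $(y,y')$. A gallery of a given reduced type is determined by its ends, so $go=o$. Thus $\B$ acts transitively on $O(t)\times O(t')$. If two coordinates mapped $\Gamma$ onto $\mathbb P^1_t$ and $\mathbb P^1_{t'}$, then the image of $\Gamma$ in $\mathbb P^1_t\times\mathbb P^1_{t'}$ would meet this two-dimensional orbit, and hence contain it. This is absurd, and the claim follows.

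Therefore $\Gamma\subseteq D^t\cong(\mathbb P^1_t)^n$ for some $t$. The group $\B^n$ acts on $D^t$ factor by factor, and its only stable curves are the coordinate axes. Apply Lemma \ref{solv} to this action.
\end{proof}

\subsection{Proof of the classification Theorem \ref{class}}

The map $\pi_{S-\{s\}}$ contracts $\mathbb P^1_t$ exactly when $s\ne t$. By \eqref{axis}, the map $b\mapsto\pi_{S-\{s_j\}}(b_j)$ therefore contracts $L_i$ exactly when $j\ne i$. Hence $p_I$ contracts $L_i$ exactly when $i\notin I$. So the only possible choice is
\[
I=\{i\mid f\text{ does not contract }L_i\}.
\]
By Lemma \ref{axes}, applied to $(f,p_I)$ and to $(p_I,f)$, the morphisms $f$ and $p_I$ contract the same curves.

Any two points of a connected projective variety are joined by a chain of curves. So $p_I$ is constant on each connected component of each fiber of $f$. Conversely, the fibers of $p_I$ are connected by Proposition \ref{complement}, so $f$ is constant on them. This proves the first assertion.

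The image of $(p_I,f)$ in $p_I(D)\times Y$ is proper and maps bijectively, hence isomorphically, onto $p_I(D)$. It is thus the graph of a morphism $h$ with $f=hp_I$. Each fiber of $f$ has finitely many connected components, so $h$ has finite fibers. Being proper, it is finite. \qed

\subsection{Proof of the paving Theorem \ref{paving}}

Part (1) follows from Theorem \ref{class} and Propositions \ref{relative}(1) and \ref{complement}.

For (2), let $f:Z\to Y$ be a morphism from a projected Demazure variety. By Corollary \ref{strat}, $Z$ is paved by gate cells, ordered by dimension. So it suffices to pave each $f^{-1}(y)\cap C(u_\bullet)$. This variety is isomorphic to the intersection of $\widetilde Z(u_\bullet)^\circ$ with a fiber of $f\sigma_{u_\bullet}$. By Theorem \ref{class}, that fiber is a finite disjoint union of fibers of a projection. Now apply Proposition \ref{relative}(2). \qed

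\section{Proofs of Theorems \ref{main}, \ref{surj} and \ref{explicit}}\label{pfsheaf}

\subsection{Proof of Theorem \ref{main}}

Let $\sigma:D\to\ov X$ be a surjection from a Demazure variety. It comes from a surjection of varieties $D_0\to X_{k'}$ over a finite extension $k'$ of $k$, with $D_0$ projective. In particular $X$ and $f$ are proper, so $f_*\IC_X$ is pure of weight zero \cite{BBD}. Since $\IC_{D_0}=\ql$, Fact \ref{facts}(2) shows that $\IC_X$ is a direct summand of $\sigma_*\ql$ over $k'$.

Let $y$ be a closed point of $Y$, and let $V=(f\sigma)^{-1}(\ov y)$. By Theorem \ref{paving}(1), $V$ is paved by affine spaces. Choose a finite field $k''$ containing $k'$ and $k(y)$ over which the closures of the cells are defined. By proper base change, $\mathcal H^i(f_*\IC_X)_{\ov y}$ is a direct summand of $H^i(V,\ql)$, compatibly with the Frobenius of $k''$. By Lemma \ref{cells}, it vanishes for odd $i$, and for $i=2j$ the Frobenius of $k''$ acts on it as $|k''|^j$.

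So the Frobenius of $k(y)$ acts as $|k(y)|^j$ times an automorphism of finite order. In particular it acts semisimply. By Fact \ref{facts}(1), $f_*\IC_X$ is semisimple over $k$, and hence almost good. \qed

\subsection{Proofs of Theorem \ref{surj} and Corollary \ref{conv}}\label{pfsurj}

Let $\sigma:D\to\ov X$ be the projection of Lemma \ref{reduce}. It is proper and surjective, and its fibers are connected by Proposition \ref{complement}. Hence $\sigma^{-1}(F)$ is a connected component of a fiber of $\ov f\sigma$. By Theorem \ref{paving}(1), the restriction map
\[
H^*(\ov X,\sigma_*\ql)=H^*(D,\ql)\longrightarrow H^*(\sigma^{-1}(F),\ql)=H^*(F,\sigma_*\ql)
\]
is surjective. The map in (1) is a direct summand of this one, so it is surjective.

If $G$ is residually split, then $D$ and $\sigma$ are defined over $k$, and so are the Demazure varieties of the subwords. By Lemma \ref{cells} and Fact \ref{facts}(2), $I\!H^{2j}(\ov X)$ is a direct sum of copies of $\ql(-j)$ over $k$. Under the hypothesis of (2), each stalk of $f_*\IC_X$ is a quotient of $I\!H^*(\ov X)$ by (1), compatibly with Frobenius. Together with Theorem \ref{main}, this proves (2).

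If $p$ is a generalized convolution morphism, then $\ov p\sigma$ is a projection by Lemma \ref{reduce}. Its non-empty fibers are connected, and hence so are those of $\ov p$. Corollary \ref{conv} now follows from Theorem \ref{surj}, since restriction from $\ov X$ to $F$ factors through $U$. \qed

\subsection{Proof of Theorem \ref{explicit}}

We first work over $\ov k$, and write $u,v,x$ for the tuples that index gate cells.

\smallskip
\emph{The summands.} Let $p'$ be a projection of a Demazure variety. By Proposition \ref{relative}(1), the sheaves $R^ip'_*\ql$ vanish for odd $i$, and on each gate cell they are successive extensions of constant sheaves. Since $H^1(\A^n,\ql)=0$, they are constant on each cell. On $C(u)$ their ranks are the coefficients of $\Phi_{p';u}$.

Every direct summand of $p'_*\ql$ therefore has even cohomology sheaves that are constant on the cells. So a shifted simple summand has support $Z(u)$ for some $u$, has a constant local system, and has an even shift. By the decomposition theorem, $p'_*\ql$ is a direct sum of complexes $\IC_{Z(u)}[-2j]$.

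Let $p:\Fl_{J_\bullet}\to\Fl_{J'_\bullet}$ be the natural map. Since $p_*\IC_{Z(v)}$ is a summand of $(p\sigma_v)_*\ql$, it is a direct sum of the same kind. By Lemma \ref{reduce} and Corollary \ref{strat}, this covers $p_*\IC_{\ov X}$.

\smallskip
\emph{The multiplicities.} Write $u\le v$ if $C(u)\subseteq Z(v)$, which is equivalent to $\Phi_{\sigma_v;u}\ne0$. Let $P_{u,v}$ be the Poincar\'e polynomial of the stalks of $\IC_{Z(v)}$ on $C(u)$, with $q$ in degree two. Let $M_{u,v}$ and $N_{u',v}$ be the polynomials whose coefficients of $q^j$ are the multiplicities of $\IC_{Z(u)}[-2j]$ in $\sigma_{v*}\ql$ and of $\IC_{Z(u')}[-2j]$ in $p_*\IC_{Z(v)}$, respectively. Primed indices refer to $\Fl_{J'_\bullet}$. Taking stalks gives
\begin{equation}\label{rec}
\Phi_{\sigma_v;u}=\sum_{u\le x\le v}P_{u,x}M_{x,v},\qquad
\Phi_{p\sigma_v;u'}=\sum_{x',\,x}P_{u',x'}N_{x',x}M_{x,v}.
\end{equation}
We have $P_{v,v}=M_{v,v}=1$, as $\sigma_v$ is birational onto $Z(v)$. For $u<v$, put $\delta=\dim Z(v)-\dim Z(u)$. The support condition and Verdier duality give
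\[
\deg P_{u,v}<\delta/2,\qquad M_{u,v}(q)=q^\delta M_{u,v}(q^{-1}).
\]
As in Kazhdan--Lusztig theory, the first identity in \eqref{rec} determines $P_{u,v}+M_{u,v}$ by induction on $\delta$, and these two conditions then determine each term. The matrices $P$ and $M$ are unitriangular, so the second identity determines $N$. The only input is the family of polynomials $\Phi$, which are defined in $\mathcal H$.

\smallskip
\emph{Descent to $k$.} Let $G$ be residually split. Each $Z(u)$ is defined over $k$, being the image of $\sigma_u$. By Theorem \ref{main}, $p_*\IC_X$ is a direct sum of shifted simple perverse sheaves over $k$. The support of such a summand is irreducible over $k$ and is a union of varieties $Z(u)$, so it is a single $Z(u)$. Its local system is simple and geometrically constant, so it comes from a Galois character $\chi$ of $k$. Thus the summand is $\IC_{Z(u)}\otimes\chi[-2j]$. Taking cohomology in degree $2j$ shows that $\chi$ occurs in $I\!H^{2j}(\ov X)$. By \S\ref{pfsurj}, $\chi=\ql(-j)$. \qed

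\section{Proof of the universality Theorem \ref{tripod}}\label{pftripod}

\subsection{Three Schubert conditions}

Let $V$ be a non-empty reduced projective $k$-variety, and let $E$ be a finite-dimensional $k$-vector space. A \emph{condition} on $U\in\Gr(d,E)$ consists of a chain of $k$-subspaces $E_1\subseteq\dots\subseteq E_a$ of $E$, together with inequalities $\dim(U\cap E_i)\ge e_i$. We say that a list of conditions \emph{presents} $V$ if
\begin{itemize}
\item its solutions over $\ov k$ are the points in the image of a closed $k$-embedding $V\to\Gr(d,E)$, and
\item every inequality is an equality at every solution.
\end{itemize}

\begin{lm}\label{three}
The variety $V$ is presented by three conditions.
\end{lm}

\begin{proof}
We first find some presentation, following \cite{Re}. Let $V\subseteq\mathbb P^n$ be cut out by forms of a common degree $c\ge2$ in $X_0,\dots,X_n$. They define a linear subspace $A$ of the space with coordinates $z_\nu$, where $\nu$ runs over the monomials of degree $c$. For $z\in A$, let $M(z)$ be the matrix $(z_{\mu X_i})$, with rows indexed by the monomials $\mu$ of degree $c-1$ and columns by $0\le i\le n$. It is non-zero for $z\ne0$. The Veronese embedding identifies $V$ with the locus in $\mathbb P(A)$ where $M(z)$ has rank one.

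Put $E=A\otimes k^{n+1}$ and $d=n+1$. Let $\xi_0,\dots,\xi_n$ be the standard basis of $k^{n+1}$. Impose
\[
\dim(U\cap(A\otimes\xi))\ge1\qquad\text{for }\ \xi=\xi_0,\ \dots,\ \xi_n,\ \xi_0+\dots+\xi_n .
\]
The first $n+1$ conditions say that $U$ is spanned by vectors $z_i\otimes\xi_i$. The last one says that the $z_i$ are proportional. So the solutions are the subspaces $U=z\otimes\ov k^{\,n+1}$. Impose also $\dim(U\cap E_0)\ge n$, where $E_0$ is the kernel of $z\otimes\xi\mapsto M(z)\xi$. This dimension is $n+1-\operatorname{rk}M(z)$, so these conditions present $V$.

Adding empty conditions, we may assume that their number is $3\cdot2^b$ for some $b$. It therefore suffices to pass from $2l$ conditions to $l$ conditions when $l\ge3$.

Call the given conditions $(E^j_\bullet,e^j_\bullet)$ and $(F^j_\bullet,f^j_\bullet)$, for $1\le j\le l$. Choose bases $(x_j,y_j)$ of $k^2$ with $x_1=(1,0)$, $x_2=(0,1)$ and $x_3=(1,1)$. On $U'\in\Gr(2d,E\otimes k^2)$, take as the $j$-th condition the chain
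\[
E^j_\bullet\otimes x_j\ \subseteq\ E\otimes x_j\ \subseteq\ E\otimes x_j+F^j_\bullet\otimes y_j,
\]
with the integers $e^j_\bullet$, $d$ and $d+f^j_\bullet$.

The middle inequalities for $j=1,2$ force $U'=U_1\otimes x_1\oplus U_2\otimes x_2$ with $\dim U_1=\dim U_2=d$. The one for $j=3$ then forces $U_1=U_2=:U$. For $U'=U\otimes k^2$, the intersections with the $j$-th chain have dimensions
\[
\dim(U\cap E^j_\bullet),\qquad d,\qquad d+\dim(U\cap F^j_\bullet).
\]
So the new conditions present $V$, through the closed embedding $U\mapsto U\otimes k^2$.
\end{proof}

\subsection{End of the proof}

Let $(E^a_\bullet,e^a_\bullet)$, for $a=1,2,3$, present $V$ in $\Gr(d,k^N)$. Let $\mathcal O_a$ be the variety of pairs $(U,F_\bullet)$ such that $F_\bullet$ is a flag of the same type as $E^a_\bullet$ and $\dim(U\cap F_i)=e_i^a$ for all $i$. It is non-empty because $V$ is, and it is a single $\mathrm{GL}_N$-orbit. On its closure, $\dim(U\cap F_i)\ge e^a_i$. Put
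\[
X=\{(U,F^2_\bullet,F^3_\bullet)\mid(U,E^1_\bullet)\in\ov{\mathcal O}_1,\ (U,F^2_\bullet)\in\ov{\mathcal O}_2,\ (U,F^3_\bullet)\in\ov{\mathcal O}_3\}.
\]
This is a tripod, with $\PP_0$ corresponding to the stabilizer of $E^1_\bullet$.

Consider the open subset of $X$ where the three pairs lie in the orbits themselves. It is smooth, because $U$ ranges over an orbit of that stabilizer and the maps $\mathcal O_a\to\Gr(d,k^N)$ are smooth. By the definition of a presentation, the reduced fiber of $p$ over $y=(E^2_\bullet,E^3_\bullet)$ is $V$, and it lies in this open subset. Hence
\[
\mathcal H^*(p_*\IC_X)_{\ov y}=H^*(\ov V,\ql).
\]

So Conjecture \ref{conj} for these morphisms implies that Frobenius acts semisimply on the cohomology of every projective $k$-variety. The general conjecture follows from this by the argument of \cite[\S5.4]{dHL}, which we recall. Let $f:X'\to Y$ be proper. We may assume that $X'$ is integral. By \cite{dJ}, there is a proper surjection $X''\to X'$ with $X''$ smooth and quasi-projective. The closed fibers of $X''\to Y$ are projective, so Frobenius acts semisimply on their cohomology. By Fact \ref{facts}(2), the stalks of $f_*\IC_{X'}$ are direct summands of these groups. Fact \ref{facts}(1) finishes the proof. \qed

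\section{Remarks on weights and other ground fields}\label{other}

The surjectivity statements of \cite{dHL} are proved with weights, and the lack of another proof is pointed out in \cite[\S8.2]{dHL}. The proof of Theorem \ref{paving} uses no weights, which is why it works with integral and torsion coefficients. Theorem \ref{surj}(1) needs in addition only the geometric fact that $\IC_{\ov X}$ is a direct summand of $\sigma_*\ql$.

Let $\kappa$ be any algebraically closed field. For a split simply connected group over $\kappa(\!(t)\!)$, properties (F1)--(F3) hold for reduced varieties, without perfection. In \S\S\ref{gate}--\ref{pfgeo} we used perfection only to construct the finite morphism in Theorem \ref{class}. Hence the description of the fibers in that theorem, and all of Theorem \ref{paving}, hold over $\kappa$, with ordinary affine spaces and tori.

\begin{thebibliography}{FMSS}

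\bibitem[AR]{AR} P.~Achar, S.~Riche, \emph{Koszul duality and semisimplicity of Frobenius}, Ann. Inst. Fourier 63 (2013).

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996).

\bibitem[BY]{BY} R.~Bezrukavnikov, Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory 17 (2013).

\bibitem[BS]{BS} B.~Bhatt, P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[BT]{BT} F.~Bruhat, J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES 60 (1984).

\bibitem[dC]{dC} M.~A.~de Cataldo, \emph{Proper toric maps over finite fields}, Int. Math. Res. Not. (2015).

\bibitem[dHL]{dHL} M.~A.~de Cataldo, T.~Haines, L.~Li, \emph{Frobenius semisimplicity for convolution morphisms}, Math. Z. 289 (2018); arXiv:1602.00645.

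\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[FMSS]{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile, B.~Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. 4 (1995).

\bibitem[Ga]{Ga} S.~Gaussent, \emph{The fibre of the Bott--Samelson resolution}, arXiv:math/0103009.

\bibitem[Ha]{Ha} T.~Haines, \emph{Cellular pavings of fibers of convolution morphisms}, \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Article 9.

\bibitem[H\"ar]{Har} M.~H\"arterich, \emph{The $T$-equivariant cohomology of Bott--Samelson varieties}, arXiv:math/0412337.

\bibitem[Hi]{Hi} A.~Hirschowitz, \emph{Le groupe de Chow \'equivariant}, C. R. Acad. Sci. Paris 298 (1984).

\bibitem[LT]{LT} N.~Lauritzen, J.~F.~Thomsen, \emph{Line bundles on Bott--Samelson varieties}, J. Algebraic Geom. 13 (2004).

\bibitem[Ma]{Ma} P.~Magyar, \emph{Bott--Samelson varieties and configuration spaces}, arXiv:alg-geom/9611019.

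\bibitem[PR]{PR} G.~Pappas, M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. 219 (2008).

\bibitem[Pe]{Pe} N.~Perrin, \emph{Small resolutions of minuscule Schubert varieties}, Compos. Math. 143 (2007).

\bibitem[Re]{Re} M.~Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory 16 (2013).

\bibitem[Ri]{Ri} C.~M.~Ringel, \emph{Quiver Grassmannians for wild acyclic quivers}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem[Sh1]{Sh1} V.~Shchigolev, \emph{Bases of $T$-equivariant cohomology of Bott--Samelson varieties}, arXiv:1601.07146.

\bibitem[Sh2]{Sh2} V.~Shchigolev, \emph{Nested fibre bundles in Bott--Samelson varieties}, arXiv:2006.00551.

\bibitem[vdH]{vdH} T.~van den Hove, \emph{The integral motivic Satake equivalence for ramified groups}, arXiv:2404.15694.

\bibitem[Zh]{Zh} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

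\end{thebibliography}

\end{document}
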